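\documentclass[aps,pre,reprint,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Lyapunov pairing and fluctuation relations: Thresholds and limit theorems for the Galerkin-truncated Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the forced, Galerkin-truncated Burgers equation and of its energy-conserving, time-reversible version have revealed three features of the thermalized regime: negative viscosity events, a pairing symmetry of the local Lyapunov spectrum, and a fluctuation relation for the injected power. Theorems on all three are proved here, with no chaotic or ergodic hypothesis. Let $N$ be the cutoff, $f_0$ the forcing amplitude, $E_0$ the energy and $R=2\pi f_0/E_0$. The reversible viscosity can turn negative if and only if $R<4\pi\cos[\pi/(N+1)]$. Stationary states with an exactly paired spectrum exist for $R\le 2\pi$, whereas for $R>2\pi$ and large $N$ pairing fails on every trajectory. For $N\to\infty$ and $R\to0$, the spectra of both equations, started from equilibrium, converge to the same explicit symmetric law. Their squared distance from equilibrium is controlled by the entropy produced per mode. In the reversible equation the injected power obeys a fluctuation relation of slope $(2N-1)/2E_0$, with a controlled error. The limit law and the fluctuation relation hold for the deterministic dynamics over a diverging number of turnover times. They also hold in the stationary state of the reversible equation with an energy-conserving noise that vanishes in the limit.
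\end{abstract}

\maketitle

\section{Introduction}

Fluctuation relations (FRs) make the second law quantitative: they state how much less likely a driven system is to destroy entropy than to produce it~\cite{ecm,gc,es}. For deterministic steady states, the theorem of Gallavotti and Cohen~\cite{gc} rests on the chaotic hypothesis, which has not been established for the equations of fluid dynamics. The hypothesis is not needed for finite-time identities~\cite{es}, or for steady states with energy-conserving noise~\cite{kurchan}. For a thermostatted fluid, however, these exact statements concern the contraction of phase space, and not a measurable quantity such as the injected power.

The Galerkin-truncated Burgers equation (BE) is one of the simplest fluid models in which such questions can be posed. Its inviscid version has an absolute equilibrium with equipartition of energy~\cite{mt}. Following a proposal of Gallavotti~\cite{g96}, Das, Dutta and Shukla~\cite{dds} replaced the viscosity by a multiplier that conserves the energy, and obtained a time-reversible Burgers equation (RB). Their simulations show a hydrodynamic regime when a forcing parameter $R$ exceeds about $6.3$, and a thermalized regime at small $R$. A similar transition occurs in three dimensions~\cite{shukla}.

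The starting point of this work is the study of the thermalized regime by Das, Dutta, Panigrahi and Shukla~\cite{src}. At the cutoff $k_{\max}=341$, they found that negative viscosity events are confined to this regime, that the local Lyapunov exponents come in opposite pairs, and that the injected power follows a FR. Approximate pairing had been seen earlier in two-dimensional flows~\cite{grs,g21}, and FRs for the injected power have been tested numerically in other fluid models~\cite{aumaitre,acm,loglat}. The explanation of pairing in Ref.~\cite{src} uses a field with equal Fourier coefficients and a sampled random matrix, and the slope of the FR is fitted. No proof of these observations appears to be available.

Here, each of them is made precise and proved in a stated range. Exact thresholds are obtained for negative viscosity and for pairing (Theorems~\ref{t:neg} and~\ref{t:thr}). The limiting spectrum is identified (Theorem~\ref{t:law}) and is shown to persist under the forced dynamics of both equations (Theorem~\ref{t:dyn}). The slope of the FR is determined for the RB (Theorem~\ref{t:fr}). Theorems~\ref{t:dyn} and~\ref{t:fr} concern long but finite times. Their stationary versions, Theorems~\ref{t:stat} and~\ref{t:gc}, use a vanishing noise. The noise-free state reached as $t\to\infty$ in the thermalized regime is not characterized.

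Section~\ref{s:eq} defines the two equations and treats the sign of the viscosity. Section~\ref{s:lyap} is devoted to the local Lyapunov spectra and Sec.~\ref{s:fr} to the FRs. The conclusions are in Sec.~\ref{s:concl}, and one lemma is proved in the Appendix.

\section{The BE and RB}\label{s:eq}

The velocity $u$ is a real $2\pi$-periodic field with Fourier modes $1\le|k|\le N$, where $N=k_{\max}\ge3$. The conserved mode $k=0$ is omitted. Such fields form a space $\mathcal V$ of dimension $n=2N$, with scalar product $u\cdot v=\overline{uv}$, the bar being the spatial average. Let $P$ be the orthogonal projection on $\mathcal V$. The BE is
\begin{equation}\label{e:be}
\dot u=X(u)=B(u)-\nu Du+f,\qquad B(u)=-P(uu_x),\quad D=-\partial_x^2,\quad f=f_0\sin x,
\end{equation}
with $\nu,f_0>0$. The opposite sign of the nonlinearity, used in Ref.~\cite{src}, is recovered by $x\to\pi-x$. For $v\in\mathcal V$,
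\begin{equation}\label{e:weak}
v\cdot B(u)=\tfrac12\overline{v_xu^2},
\end{equation}
and hence $u\cdot B(u)=0$. Also $\dv B=0$; see Eq.~\eqref{e:A} below. Define
\[
\epsilon=f\cdot u,\qquad \Omega=u\cdot Du,\qquad \Gamma=|Du|^2,
\]
so that $|u|^2\le\Omega\le\Gamma\le N^2\Omega$. The RB is Eq.~\eqref{e:be} with $\nu$ replaced by $\nu_r=\epsilon/\Omega$. It conserves the energy $E=|u|^2/2=E_0$ and is invariant under $(t,u)\to(-t,-u)$.

The control parameter is $R=2\pi f_0/E_0$, as in Ref.~\cite{dds}. For the BE, $E_0$ is the mean initial energy. Units are chosen so that $2E_0=1$. Time is then measured in large-scale turnover times, and
\[
f_0=R/4\pi,\qquad F:=|f|=f_0/\sqrt2 .
\]
The letters $C$, $c$ and $N_0$ denote positive absolute constants, which may change from line to line.

Since $Df=f$ and $\nabla\nu_r=(f-2\nu_rDu)/\Omega$, the phase space contraction rate of the RB is
\begin{equation}\label{e:Lam}
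\Lambda=-\dv X=\nu_r\left(\Tr D+1-2\Gamma/\Omega\right).
\end{equation}
As $X$ is tangent to every sphere, this is also the contraction rate on the sphere $|u|=1$. From $\Tr D=N(N+1)(2N+1)/3$,
\begin{equation}\label{e:pos}
\Tr D-2\Gamma/\Omega\ge \Tr D-2N^2\ge N^3/3 .
\end{equation}
Thus $\Lambda$, $\nu_r$ and $\epsilon$ have the same sign. The equipartition value of $\Omega$ is $\Omega_{\rm eq}=\Tr D/n$, which lies in $[N^2/3,N^2]$.

The equilibrium measure $\mu$ is the uniform probability on $|u|=1$ for the RB, and the centered Gaussian measure of covariance $n^{-1}\mathrm{Id}$ for the BE. The entropy produced along a trajectory $u_t$ is
\begin{equation}\label{e:Sig}
\Sigma_t=\int_0^t\Lambda(u_s)\,ds\quad\text{(RB)},\qquad
\Sigma_t=n[E(t)-E(0)]+\nu t\Tr D\quad\text{(BE)}.
\end{equation}
This is the integrated dissipation function of Evans and Searles~\cite{es}. By the change of variables $u_0\to u_t$, every $\Phi\ge0$ satisfies
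\begin{equation}\label{e:cv}
\int\Phi(u_t)\,e^{-\Sigma_t}\,d\mu(u_0)=\int\Phi\,d\mu .
\end{equation}

The range of $R$ in which negative viscosity events can arise is found exactly.

\begin{theorem}\label{t:neg}
Let $R_N=4\pi\cos[\pi/(N+1)]$.

(i) If $R\ge R_N$, a trajectory of the RB on which $\nu_r$ is positive at one time has $\nu_r>0$ at all later times. This happens for $\mu$-almost every initial condition.

(ii) If $R<R_N$, there is a nonempty open set of initial conditions with $\nu_r>0$ whose trajectories reach $\nu_r<0$.
\end{theorem}

\begin{proof}
Equation~\eqref{e:weak} gives
\begin{equation}\label{e:eps}
\dot\epsilon+\nu_r\epsilon=F^2+f\cdot B(u)=\tfrac12f_0\left(f_0+\overline{u^2\cos x}\right).
\end{equation}
In the basis $\sqrt2\cos kx$, $\sqrt2\sin kx$, the quadratic form $\overline{u^2\cos x}$ splits into two $N\times N$ tridiagonal blocks, with $0$ on the diagonal and $1/2$ next to it. Its minimum on $|u|=1$ is therefore $-\cos[\pi/(N+1)]$, and is attained at an even field.

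If $R<R_N$, this even field has $\epsilon=0$ and $\dot\epsilon<0$. A neighborhood of a slightly earlier point of its trajectory gives (ii).

If $R\ge R_N$, then $\epsilon\exp\int_0^t\nu_r\,ds$ is nondecreasing, which gives the first claim of (i). Let $\mathcal K$ be the set of initial conditions with $\epsilon\le0$ for all $t\ge0$. It is forward invariant, so Eq.~\eqref{e:cv} yields $\mu(\mathcal K)\ge\int_{\mathcal K}e^{-\Sigma_1}d\mu$. But $\Sigma_1<0$ on $\mathcal K$, except on the null set $\epsilon=0$. Hence $\mu(\mathcal K)=0$.
\end{proof}

For $R\ge R_N$, typical trajectories thus end in one hemisphere, and their long-time statistics cannot obey a FR.

\section{Local Lyapunov exponents and entropy production}\label{s:lyap}

In this section, the range of $R$ in which pairing is possible is determined first. The spectrum is then computed in equilibrium. Finally, it is shown that the spectrum can leave its equilibrium form only if an extensive amount of entropy is produced.

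\subsection{Jacobian matrices}

As in Refs.~\cite{src,g21}, the local exponents $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of the symmetric part $H$ of the Jacobian of $X$. The contribution of $B$ is
\begin{equation}\label{e:A}
A(u)=-\tfrac12Pu_xP,\qquad A_{jk}=-\tfrac i2(j-k)\hat u_{j-k},
\end{equation}
which is traceless. For the BE, $H=A-\nu D$. For the RB,
\begin{equation}\label{e:HR}
H=A-\nu_rD-\mathrm{sym}\left[Du\otimes(f-2\nu_rDu)\right]/\Omega,
\qquad \|H-A\|\le3N^2|\nu_r|+NF/\sqrt\Omega .
\end{equation}
The factor $2$ here and in Eq.~\eqref{e:Lam} is missing in Ref.~\cite{src}; it does not affect the leading terms.

Let $L(u)$ be the probability measure with mass $1/n$ at each point $\lambda_j/N$. Let $L_A(u)$ be the same measure for the eigenvalues $a_1\ge\dots\ge a_n$ of $A(u)$. Spectra are compared in the Kantorovich distance $d$, the $L^1$ distance between distribution functions. The pairing defect is
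\[
\Delta(u)=\frac1{nN}\sum_{j=1}^n|\lambda_j+\lambda_{n+1-j}| .
\]
It is the distance between $L$ and its mirror image, so $\Delta\le2d(L,\rho')$ for every symmetric law $\rho'$.

Weyl's inequality gives $d(L,L_A)\le\|H-A\|/N$. Each diagonal of $A$ has at most $n$ entries, so $\Tr A(u)^2\le nN^2|u|^2/4$. The Hoffman--Wielandt inequality then gives
\begin{equation}\label{e:HW}
\frac1{nN^2}\sum_j[a_j(u)-a_j(v)]^2\le\tfrac14|u-v|^2,\qquad d(L_A(u),L_A(v))\le\tfrac12|u-v| .
\end{equation}

\subsection{Threshold for pairing}

\begin{theorem}\label{t:thr}
(i) If $R\le2\pi$, the RB has a fixed point with $\nu_r=0$ and $\Delta=0$.

(ii) If $R>2\pi$, choose an integer $M\ge1$ such that
\[
c_R:=\frac1{2M^{3/2}}\left(\frac R{2\pi}\frac M{M+1}-1\right)>0 .
\]
Then, for all $N\ge M$, every trajectory of the RB satisfies
\[
\liminf_{T\to\infty}\frac1T\int_0^T|\nu_r|\,dt\ge c_R,\qquad
\liminf_{T\to\infty}\frac1T\int_0^T\Delta\,dt\ge\frac{c_RN}3 .
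\]
\end{theorem}

\begin{proof}
(i) Since $f_0\le1/2$, there are real $a,b$ with $a^2+b^2=2$ and $ab=-2f_0$. Take $u=a\cos[(N-1)x]+b\cos Nx$. Then $|u|=1$, and $u^2=1-2f_0\cos x$ up to modes $|k|\ge2N-2>N$. Hence $B(u)=-f$. As $u$ is even, $\nu_r=0$, and $u$ is a fixed point. The fields $u_x$ and $f$ are odd and $Du$ is even. By Eq.~\eqref{e:HR}, conjugation with the reflection $x\to-x$ sends $H$ to $-H$, so $\Delta=0$.

(ii) The equation is tested against a fixed field, as in the bounds of Doering and Foias~\cite{df}. Take
\[
v=2\sum_{k=1}^M\left(1-\frac k{M+1}\right)\frac{\sin kx}k .
\]
Then $1+v_x$ is the Fej\'er kernel, so $v_x\ge-1$. Moreover $v\cdot f=f_0M/(M+1)$ and $|Dv|\le M^{3/2}$. By Eq.~\eqref{e:weak},
\[
\frac d{dt}(v\cdot u)\ge f_0\frac M{M+1}-\frac12-M^{3/2}|\nu_r|=M^{3/2}(c_R-|\nu_r|).
\]
Since $v\cdot u$ is bounded, the first inequality follows. The second follows from Eqs.~\eqref{e:Lam} and~\eqref{e:pos}, because $\Delta\ge2|\Tr H|/(nN)=|\Lambda|/N^2\ge N|\nu_r|/3$.
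\end{proof}

The value $2\pi$ agrees with the end of the hydrodynamic regime measured in Ref.~\cite{dds}. It is also the value at which $E_0$ equals the energy of the inviscid shock solution given there. Theorem~\ref{t:thr} shows that no initial condition can lead to thermalization above it at large $N$. It does not assert that typical trajectories are paired at every $R<2\pi$.

\subsection{The limiting spectrum}

For a Gaussian field, $A$ is a random Toeplitz band matrix with a variance profile. Its moments are computed below by the method of Refs.~\cite{bdj,lw}, and its fluctuations are bounded by the argument of Bobkov and G\"otze~\cite{bg}.

Let $\varpi$ be a partition of $\{1,\dots,2q\}$ into $q$ pairs. Associate with it the walk whose step is $+\xi_i$ at the first element of the $i$th pair and $-\xi_i$ at the second. Let $\ell_\varpi(\xi)$ be the maximum of this walk minus its minimum.

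\begin{theorem}\label{t:law}
Let $g$ be the Gaussian equilibrium field and $\rho_N=\mathbb E\,L_A(g)$. The law $\rho_N$ is symmetric and $d(\rho_N,\rho)\to0$, where $\rho$ is the unique symmetric law with moments
\begin{equation}\label{e:mom}
m_{2q}=8^{-q}\sum_\varpi\int_{[-1,1]^q}\xi_1^2\cdots\xi_q^2\left(1-\tfrac12\ell_\varpi(\xi)\right)_+d\xi .
\end{equation}
For both equilibrium measures,
\begin{equation}\label{e:rate}
\int d(L_A(u),\rho_N)\,d\mu\le CN^{-1/3}.
\end{equation}
\end{theorem}

\begin{proof}
Symmetry follows from $A(-g)=-A(g)$. Since $\mathbb E\,\hat g_k\hat g_l=\delta_{k+l,0}/n$ for the retained modes, Wick's formula gives
\[
\int s^{2q}\,d\rho_N(s)=\sum_\varpi\ \sum_{|k_1|,\dots,|k_q|\le N}\frac{\mathcal N_\varpi(k)}{2N}\prod_{i=1}^q\frac{k_i^2}{8N^3}.
\]
Here $\mathcal N_\varpi(k)$ counts the starting points from which the walk with steps $\pm k_i$ stays among the retained modes. It equals $(2N-\ell_\varpi(k))_++O(q)$, so the right side is a Riemann sum for Eq.~\eqref{e:mom}. As $m_{2q}\le(2q-1)!!\,12^{-q}$, the moments determine $\rho$. Convergence of all moments then implies convergence in $d$.

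For a smooth function $\chi$, Eq.~\eqref{e:HW} gives $|\nabla_u\int\chi\,dL_A|^2\le\frac14\int\chi'^2dL_A$. The Gaussian Poincar\'e inequality, $\Var\Phi\le n^{-1}\mathbb E|\nabla\Phi|^2$, now gives $\Var\int\chi\,dL_A\le(4n)^{-1}\int\chi'^2d\rho_N$. By approximation this applies to the ramp $\chi_s$ that falls linearly from $1$ to $0$ on $[s,s+h]$, with $h\le1$. For any probability measure, the integral of $\chi_s$, as a function of $s$, differs from the distribution function by $h/2$ in $L^1$. Hence
\[
\mathbb E\,d(L_A(g),\rho_N)\le h+\frac1{2h\sqrt n}\int\rho_N([s,s+h])^{1/2}ds\le h+\frac C{\sqrt{nh}} .
\]
The last step uses the Cauchy--Schwarz inequality with weight $1+s^2$, and $\int s^2d\rho_N\le1/4$. The choice $h=n^{-1/3}$ proves Eq.~\eqref{e:rate} in the Gaussian case.

Finally, $g/|g|$ is uniform on the sphere and $\mathbb E\big||g|-1\big|\le\sqrt{2/n}$. The two equilibrium means of a $1$-Lipschitz function therefore differ by at most $\sqrt{2/n}$.
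\end{proof}

Equation~\eqref{e:mom} gives $m_2=5/96$ and $m_4=2\cdot23/8064+1/576=5/672$. The kurtosis is $96/35$, so $\rho$ is neither a semicircle nor a Gaussian. In physical units, the exponents are distributed as $N\sqrt{2E_0}$ times a variable of law $\rho$. For the BE, $d(L,L_A)\le\nu N$ and $\Delta\ge2\nu N/3$. Its equilibrium spectrum is therefore asymptotically paired if and only if $\nu N\to0$.

\subsection{Spectra along forced trajectories}

The measure $\mu$ is not invariant under the forced dynamics. The next result controls this through $\Sigma_t$. It is a pathwise form of the relative entropy method~\cite{yau}.

\begin{theorem}\label{t:dyn}
Put $\eta=R$ for the RB and $\eta=R+\nu N^2$ for the BE. Assume $\eta\le1$ and $N\ge N_0$, and let $K=N^{1/3}$ and $T=e^{K/4}$. For all initial conditions outside a set of $\mu$-measure at most $Ce^{-K/2}$, and for all $t\le T$, one has $\Sigma_t\ge-K$ and
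\begin{align}
d(L(u_t),\rho_N)^2&\le C(\Sigma_t+2K)/N &&\text{whenever }\Sigma_t\le cN,\label{e:d1}\\
d(L(u_t),\rho_N)&\le C(N^{-1/3}+\eta t) &&\text{whenever }\eta t\le c.\label{e:d2}
\end{align}
The same bounds hold with $\Delta(u_t)$ in place of $d(L(u_t),\rho_N)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a maximal inequality.} Let $\psi$ be $1$-Lipschitz, with equilibrium mean $m$. Both equilibrium measures satisfy $\mu(\psi>m+r)\le e^{-(n-1)r^2/2}\le e^{-nr^2/4}$ for $r>0$~\cite{ledoux}. Therefore $G=\exp[n(\psi-m)_+^2/8]$ obeys $\int G^{3/2}d\mu\le4$.

Put $\Xi_t=G(u_t)e^{-\Sigma_t}$, which is absolutely continuous in $t$. The derivative $\dot\Sigma$ is a function of the state: it is $\Lambda$ for the RB and $n\epsilon-n\nu(\Omega-\Omega_{\rm eq})$ for the BE. From $\sup_{t\le T}\Xi_t\le\Xi_0+\int_0^T|\dot\Xi_t|dt$ and Eq.~\eqref{e:cv},
\[
\int\sup_{t\le T}\Xi_t\,d\mu\le\int G\,d\mu+T\int\left[\tfrac n4(\psi-m)_+|X|+|\dot\Sigma|\right]G\,d\mu .
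\]
Now $(\psi-m)_+\le1+|u|$ and $|B|\le\sqrt nN|u|^2$. For the RB, $|\nu_rDu|\le FN$ and $|\Lambda|\le2FN^3$. For the BE, $\nu N^2\le1$. In both cases the square bracket is at most $CN^3(1+|u|)^3$, and H\"older's inequality bounds the right side by $CN^3T$.

By Markov's inequality, $\sup_{t\le T}\Xi_t\le e^K$ outside a set of measure $CN^3Te^{-K}\le Ce^{-K/2}$. Off this set,
\begin{equation}\label{e:max}
\tfrac n8\,(\psi(u_t)-m)_+^2\le\Sigma_t+K\qquad\text{for all }t\le T .
\end{equation}
In particular, $\Sigma_t\ge-K$.

\emph{Step 2: two observables.} Apply Eq.~\eqref{e:max} to the $1$-Lipschitz functions
\[
\psi=d(L_A,\rho_N),\qquad
\phi=\max\left\{|\epsilon|/F,\ \big|\sqrt\Omega-\sqrt{\Omega_{\rm eq}}\big|/N\right\}.
\]
The mean of $\psi$ is at most $CN^{-1/3}$. For the Gaussian field, $\mathbb E\epsilon^2=F^2/n$, $\mathbb E\Omega=\Omega_{\rm eq}$ and $\Var\Omega\le2N^2\Omega_{\rm eq}/n$. Hence the mean of $\phi$ is at most $C/\sqrt n$ for both measures. Define
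\[
y_t=\sqrt{(\Sigma_t+2K)/n}\ \ge\ N^{-1/3}/\sqrt2 .
\]
Then $\psi(u_t)\le Cy_t$ and $\phi(u_t)\le Cy_t$.

Whenever $y_t\le c$, it follows that $\phi\le1/4$. This implies $\Omega\ge N^2/10$ and $|\Omega-\Omega_{\rm eq}|\le3N^2\phi$. Then $\|H-A\|\le C$ for both equations, so $d(L,\rho_N)\le\psi+C/N\le Cy_t$. This is Eq.~\eqref{e:d1}.

\emph{Step 3: growth of the entropy.} While $y_t\le c$, the same bounds give $|\dot\Sigma|\le C\eta n\phi\le C\eta ny_t$ for both equations. Thus $|\dot y|=|\dot\Sigma|/(2ny)\le C\eta$. Since $y_0=N^{-1/3}$, continuity yields
\begin{equation}\label{e:y}
y_t\le N^{-1/3}+C\eta t
\end{equation}
for $\eta t$ below a small constant and $N\ge N_0$. This proves Eq.~\eqref{e:d2}. The last assertion follows from $\Delta\le2d(L,\rho_N)$.
\end{proof}

A thermalized RB has $|\nu_r|N^2\le CR$, so a BE with matching viscosity has $\eta\le CR$. For $N\to\infty$ and $R\to0$, both spectra then converge to $\rho$, uniformly over times $t\le T$ with $t\ll1/R$. This accounts for the overlap of the two spectra seen in Ref.~\cite{src}. Equation~\eqref{e:d1} extends the conclusion to every $t\le T$ at which the entropy produced per mode is small.

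\subsection{Stationary spectra}

To select a stationary state of the RB, a Brownian motion on the energy sphere is added, following Kurchan~\cite{kurchan}. The generator is
\begin{equation}\label{e:gen}
\mathcal L=X\cdot\nabla+\kappa\nabla^2,\qquad \kappa=\gamma/(n-1),\qquad 0<\gamma\le1 .
\end{equation}
From here on, $\nabla$, $\nabla^2$ and $\dv$ are taken on the sphere. The noise alone relaxes each Fourier coefficient at the rate $\gamma$, to be compared with the turnover rate $1$. By ellipticity there is a unique stationary density, which is smooth and positive. Stationary averages are written $\langle\cdot\rangle$. Put
\[
\theta=R/\gamma,\qquad \beta=n-1,\qquad \sigma_+=\langle\Lambda\rangle .
\]
In physical units, $\beta=(2N-1)/2E_0$ is the microcanonical inverse temperature, up to a relative correction of order $1/N$.

The difficulty is that $\Lambda$ is very large where $\Omega$ is small. It is overcome by the following Hardy-type estimates, proved in the Appendix.

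\begin{lemma}\label{l:fisher}
Let $p>0$ be a smooth probability density with respect to $\mu$, and let $z\ge0$ be defined by $n^2z^2=\int|\nabla p|^2p^{-1}d\mu$. Then:

(a) $|\langle\psi\rangle_p-\int\psi\,d\mu|\le2z$ for every $1$-Lipschitz $\psi$;

(b) $Q:=\langle N^2\epsilon^2/\Omega\rangle_p\le F^2(24/n+48z^2)$;

(c) $|\langle\beta\epsilon\rangle_p|\le nFz$ and $|\langle\Lambda-\beta\epsilon\rangle_p|\le7nFz(n^{-1/2}+z)$.
\end{lemma}

\begin{theorem}\label{t:stat}
If $\theta\le c$, then for every $N\ge3$,
\begin{gather*}
\langle d(L,\rho_N)\rangle\le C(N^{-1/3}+\theta),\qquad
\frac1{nN}\sum_j\big|\langle\lambda_j\rangle+\langle\lambda_{n+1-j}\rangle\big|\le C\theta,\\
c\,\gamma NR^2\le\sigma_+\le CNR^2/\gamma .
\end{gather*}
\end{theorem}

\begin{proof}
Let $p$ be the stationary density. The identity $\langle\mathcal L\ln p\rangle=0$ reads $\sigma_+=\kappa n^2z^2$, and $\gamma n\le\kappa n^2\le2\gamma n$. Lemma~\ref{l:fisher}(c) gives $\sigma_+\le8nF(z+z^2)$. Hence $z\le C\theta$, which also proves the upper bound on $\sigma_+$.

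By Eq.~\eqref{e:HR}, $\Omega\ge1$ and Lemma~\ref{l:fisher}(b),
\[
\langle\|H-A\|\rangle/N\le3\sqrt Q+F\le C\theta .
\]
It is therefore enough to prove the two spectral bounds for $A$. The first follows from Lemma~\ref{l:fisher}(a) and Eq.~\eqref{e:rate}. For the second, let $s_j$ be the sign of $\langle a_j+a_{n+1-j}\rangle$. The function $(nN)^{-1}\sum_js_j(a_j+a_{n+1-j})$ is $1$-Lipschitz by Eq.~\eqref{e:HW}, and is odd in $u$. Its equilibrium mean vanishes, so its stationary mean is at most $2z$.

Finally, Eq.~\eqref{e:eps} and $\langle\mathcal L\epsilon\rangle=0$ give
\[
F^2=Q/N^2+\gamma\langle\epsilon\rangle-\langle f\cdot B\rangle .
\]
The quadratic form $f\cdot B$ is traceless and has norm at most $F$. Lemma~\ref{l:fisher}(a) thus gives $|\langle f\cdot B\rangle|\le4Fz$ and $|\langle\epsilon\rangle|\le2Fz$. For $z\le1/10$, part (b) gives $Q/N^2\le F^2/2$. Hence $z\ge F/12$, which is the lower bound on $\sigma_+$.
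\end{proof}

In particular, the stationary spectrum converges to $\rho$ along any sequence with $N\to\infty$ and $R/\gamma\to0$, including sequences with $\gamma\to0$.

\section{Fluctuation relations}\label{s:fr}

In this section, the FR is derived for the energy injected in the RB, $W_\tau=\int_0^\tau\epsilon\,dt$. The exact symmetries of the contraction rate are known~\cite{es,kurchan}. What has to be shown is that $\Lambda$ may be replaced by $\beta\epsilon$, even for the rare trajectories on which $W_\tau$ is negative.

\subsection{Deterministic dynamics}

\begin{theorem}\label{t:fr}
Consider the noise-free RB started from $\mu$, with $R\le1$, $N\ge N_0$ and $\tau\le\min\{c/R,T\}$, where $K$ and $T$ are as in Theorem~\ref{t:dyn}. Let $\Pi$ be the law of $\beta W_\tau$, and put $\zeta=CR\tau(N^{1/3}+NR^2\tau^2)$. For every Borel set $U\subset(0,\infty)$,
\begin{equation}\label{e:tfr}
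e^{-\zeta}\int_Ue^{-w}\,\Pi(dw)-Ce^{-K/2}\ \le\ \Pi(-U)\ \le\ e^{\zeta}\int_Ue^{-w}\,\Pi(dw)+Ce^{-K/2}.
\end{equation}
\end{theorem}

\begin{proof}
Equation~\eqref{e:Lam} can be written as
\[
\Lambda-\beta\epsilon=\epsilon\left[n\frac{\Omega_{\rm eq}-\Omega}\Omega+1+\frac{1-2\Gamma/\Omega}\Omega\right].
\]
On the trajectories of Theorem~\ref{t:dyn}, Step 2 of its proof gives $|\Lambda-\beta\epsilon|\le CF\phi(n\phi+1)\le CFny_t^2$. By Eq.~\eqref{e:y}, the set $\mathcal G=\{|\Sigma_\tau-\beta W_\tau|\le\zeta\}$ then has measure at least $1-Ce^{-K/2}$.

The involution $u_0\mapsto-u_\tau$ reverses the signs of $\Sigma_\tau$ and $W_\tau$, and so preserves $\mathcal G$. Since $\mu$ is even, Eq.~\eqref{e:cv} gives
\[
\mu(\mathcal G\cap\{\beta W_\tau\in-U\})=\int_{\mathcal G\cap\{\beta W_\tau\in U\}}e^{-\Sigma_\tau}d\mu .
\]
On $\mathcal G$, the integrand is within a factor $e^{\zeta}$ of $e^{-\beta W_\tau}$, which is at most $1$. Removing the restriction to $\mathcal G$ gives Eq.~\eqref{e:tfr}.
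\end{proof}

The natural scaling is $R\sim N^{-1/2}$, for which the equilibrium fluctuations of $\beta\epsilon$ are of order one. Then $\zeta\to0$ for all $\tau\ll N^{1/6}$. In the sense of Eq.~\eqref{e:tfr}, the relation $\Pi(w)/\Pi(-w)=e^w$ thus becomes exact, with no adjustable slope and no assumption that $\Pi$ is Gaussian.

\subsection{Stationary state}

In the stationary state of Eq.~\eqref{e:gen}, the limit $\tau\to\infty$ can be taken first. The following standard facts are used~\cite{dv,dz}. For smooth $V$, the limit of $\tau^{-1}\ln\langle\exp\int_0^\tau V\,dt\rangle$ is the principal eigenvalue of $\mathcal L+V$. This eigenvalue is simple, has smooth positive left and right eigenfunctions, and is convex and analytic along real lines in $V$.

Let $e_0(\alpha)$ and $e_1(\alpha)$ be the eigenvalues for $V=-\alpha\Lambda$ and $V=-\alpha\beta\epsilon$. By the G\"artner--Ellis theorem, $w=\beta W_\tau/\tau$ obeys a large deviation principle as $\tau\to\infty$, with rate function
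\[
J(w)=\sup_\alpha[-\alpha w-e_1(\alpha)] .
\]
The FR is the statement $J(-w)-J(w)=w$.

\begin{theorem}\label{t:gc}
Assume $\theta\le c$, and put $\mathcal E=CNR\theta(\theta+N^{-1/2})$. Then
\begin{equation}\label{e:gc}
|J(-w)-J(w)-w|\le2\mathcal E\qquad\text{for }|w|\le\sigma_+-2\mathcal E .
\end{equation}
Moreover, $|\langle\beta\epsilon\rangle-\sigma_+|\le\mathcal E$ and
\begin{equation}\label{e:rel}
\mathcal E/\sigma_+\le C\left(R\gamma^{-3}+N^{-1/2}\gamma^{-2}\right).
\end{equation}
\end{theorem}

\begin{proof}
The last two claims follow from Lemma~\ref{l:fisher}(c), the bound $z\le C\theta$ and Theorem~\ref{t:stat}.

\emph{Step 1: the exact symmetry~\cite{kurchan}.} The adjoint of $\mathcal L-\alpha\Lambda$ in $L^2(\mu)$ is $-X\cdot\nabla+\kappa\nabla^2+(1-\alpha)\Lambda$. The map $u\to-u$ conjugates it to $\mathcal L-(1-\alpha)\Lambda$. Hence $e_0(\alpha)=e_0(1-\alpha)$.

\emph{Step 2: interpolation.} Fix $\alpha\in[-1,2]$. For $s\in[0,1]$, let $e_s$ be the principal eigenvalue for
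\[
V_s=-\alpha[(1-s)\Lambda+s\beta\epsilon].
\]
Let $l$ and $r$ be the left and right eigenfunctions, normalized so that $p=lr$ is a probability density. First-order perturbation theory gives
\begin{equation}\label{e:des}
\partial_se_s=\alpha\langle\Lambda-\beta\epsilon\rangle_p .
\end{equation}
The quantity $z$ of this density is bounded by estimating $e_s$ from both sides.

The density $p$ is stationary for $\mathcal L^r=\mathcal L+2\kappa\nabla\ln r\cdot\nabla$. With $h=\sqrt p/r$,
\[
\frac{(\mathcal L+V_s)\sqrt p}{\sqrt p}=e_s+\frac{\mathcal L^rh}h\ge e_s+\mathcal L^r\ln h .
\]
Averaging over $p$ and using Lemma~\ref{l:fisher}(c) gives
\[
e_s\le\langle V_s+\Lambda/2\rangle_p-\tfrac14\kappa n^2z^2\le CnF(z+z^2)-\tfrac14\gamma nz^2 .
\]

Next, integrate $e_s=(\mathcal L+V_s)r/r$ against $\mu$. The field $B$ is divergence free and $V_s$ is odd, so neither contributes. With $Y=f-\nu_rDu$,
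\[
e_s=\int\left(Y\cdot\nabla\ln r+\kappa|\nabla\ln r|^2\right)d\mu\ge-\frac1{4\kappa}\int|Y|^2d\mu\ge-\frac{3nF^2}\gamma .
\]
The last step uses $|Y|^2\le2F^2+2N^2\epsilon^2/\Omega$ and Lemma~\ref{l:fisher}(b) for the constant density.

Together, the two bounds give $z^2\le C\theta(z+z^2)+C\theta^2$, so $z\le C\theta$. Equation~\eqref{e:des} and Lemma~\ref{l:fisher}(c) now yield
\begin{equation}\label{e:close}
|e_1(\alpha)-e_0(\alpha)|\le\mathcal E\qquad\text{for }\alpha\in[-1,2].
\end{equation}

\emph{Step 3: the Legendre transform.} One has $e_0(0)=e_0(1)=e_1(0)=0$ and $e_0'(0)=-\sigma_+$. Convexity and Step 1 give $e_0(2)=e_0(-1)\ge\sigma_+$. Let $|w|\le\sigma_+-2\mathcal E$. By Eq.~\eqref{e:close}, the concave function $-\alpha w-e_1(\alpha)$ is no larger at $\alpha=-1$ than at $\alpha=0$, and no larger at $\alpha=2$ than at $\alpha=1$. The suprema defining $J(\pm w)$ may therefore be restricted to $[-1,2]$.

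This interval is invariant under $\alpha\to1-\alpha$, and on it $|e_1(\alpha)-e_1(1-\alpha)|\le2\mathcal E$. Making this substitution in $J(-w)$ proves Eq.~\eqref{e:gc}.
\end{proof}

The relative error~\eqref{e:rel} tends to zero whenever $\gamma\gg\max\{R^{1/3},N^{-1/4}\}$. An example is $R\sim N^{-1/2}$ with $\gamma=N^{-1/8}$. In such a limit the noise disappears, and the stationary FR becomes exact for fluctuations as large as the mean injected power.

No such statement is possible for the BE with $\nu>0$. There $W_\tau\ge-E(0)$, and $|u|\le F/\nu$ on the attractor. A fixed negative value of $W_\tau/\tau$ is therefore impossible at large $\tau$. The relation observed for the BE in Ref.~\cite{src} can only be a finite-time property (compare Ref.~\cite{aumaitre}).

\section{Concluding summary}\label{s:concl}

Three numerical observations on the truncated Burgers system have been given a rigorous form. For the noise-free RB, $R=4\pi\cos[\pi/(N+1)]$ is the exact threshold for the viscosity to turn negative. At large cutoff, $R=2\pi$ is the threshold for the existence of stationary states with a paired spectrum. In the quasi-equilibrium regime, the local spectra of the BE and RB share the limit law~\eqref{e:mom}, and the injected power in the RB satisfies a FR whose slope is the inverse temperature.

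The link between pairing and FRs suggested in Ref.~\cite{src} is made quantitative by Eq.~\eqref{e:d1}. The entropy production that enters the FR also bounds the square of the pairing defect. Pairing by itself does not imply chaos, since Theorem~\ref{t:thr} exhibits it at a fixed point. Whether the attractor fills the phase space at small $R$ is not decided here.

The constants in Theorems~\ref{t:law}--\ref{t:gc} have not been optimized, so no numerical accuracy is claimed at $k_{\max}=341$. The relaxation from smooth initial data, the finite-time FR for the BE, and the removal of the noise at fixed $N$ and $R$ remain open.

\appendix
\section{Proof of Lemma~\ref{l:fisher}}

(a) The logarithmic Sobolev inequality on the sphere $S^{n-1}$ states that $\langle\ln p\rangle_p\le n^2z^2/[2(n-1)]$. It implies $\int e^{s(\psi-m)}d\mu\le e^{s^2/[2(n-1)]}$ for a $1$-Lipschitz $\psi$ of mean $m$~\cite{ledoux}. Jensen's inequality gives
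\[
s\langle\psi-m\rangle_p\le\langle\ln p\rangle_p+\frac{s^2}{2(n-1)} .
\]
Optimizing over real $s$ yields $|\langle\psi\rangle_p-m|\le nz/(n-1)\le2z$.

(b) For a smooth tangent field $S$, integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:ibp}
|\langle\dv S\rangle_p|\le nz\,\langle|S|^2\rangle_p^{1/2}.
\end{equation}
On the sphere, $\nabla\epsilon=f-\epsilon u$ and $\nabla^2\epsilon=-(n-1)\epsilon$. Hence $\dv(\epsilon\nabla\epsilon)=F^2-n\epsilon^2$. Taking $S=\epsilon\nabla\epsilon$ gives $\langle\epsilon^2\rangle_p\le F^2/n+Fz\langle\epsilon^2\rangle_p^{1/2}$, and therefore
\begin{equation}\label{e:e2}
\langle\epsilon^2\rangle_p\le F^2(2/n+z^2).
\end{equation}

Next, let $Z=\frac12\nabla\ln\Omega=Du/\Omega-u$. Direct computation gives
\begin{equation}\label{e:Z}
|Z|^2=\frac\Gamma{\Omega^2}-1\le\frac{N^2}\Omega,\qquad
Z\cdot\nabla\epsilon=\frac\epsilon\Omega-\epsilon,\qquad
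\dv Z=\frac{\Tr D-2\Gamma/\Omega}\Omega-(n-2).
\end{equation}
By Eq.~\eqref{e:pos},
\[
\dv(\epsilon^2Z)\ge\frac n6\frac{N^2\epsilon^2}\Omega-n\epsilon^2,
\qquad\text{while}\qquad
|\epsilon^2Z|^2\le F^2\frac{N^2\epsilon^2}\Omega .
\]
Taking $S=\epsilon^2Z$ in Eq.~\eqref{e:ibp} gives $Q\le6\langle\epsilon^2\rangle_p+6Fz\sqrt Q$. Hence $Q\le12\langle\epsilon^2\rangle_p+36F^2z^2$, and Eq.~\eqref{e:e2} proves (b).

(c) One has $\beta\epsilon=-\dv\nabla\epsilon$ and, by Eqs.~\eqref{e:Lam} and~\eqref{e:Z}, $\Lambda-\beta\epsilon=\dv(\epsilon Z)$. Equation~\eqref{e:ibp} bounds their averages by $nFz$ and $nz\sqrt Q$, respectively. Part (b) completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{ecm} D. J. Evans, E. G. D. Cohen, and G. P. Morriss, Phys. Rev. Lett. \textbf{71}, 2401 (1993).
\bibitem{gc} G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. \textbf{74}, 2694 (1995).
\bibitem{es} D. J. Evans and D. J. Searles, Adv. Phys. \textbf{51}, 1529 (2002).
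\bibitem{kurchan} J. Kurchan, J. Stat. Phys. \textbf{128}, 1307 (2007); arXiv:cond-mat/0612397.
\bibitem{mt} A. J. Majda and I. Timofeyev, Proc. Natl. Acad. Sci. USA \textbf{97}, 12413 (2000).
\bibitem{g96} G. Gallavotti, Phys. Lett. A \textbf{223}, 91 (1996).
\bibitem{dds} A. Das, P. Dutta, and V. Shukla, Phys. Rev. E \textbf{109}, 065108 (2024); arXiv:2310.12624.
\bibitem{shukla} V. Shukla, B. Dubrulle, S. Nazarenko, G. Krstulovic, and S. Thalabard, Phys. Rev. E \textbf{100}, 043104 (2019).
\bibitem{src} A. Das, P. Dutta, K. L. Panigrahi, and V. Shukla, \emph{Lyapunov spectra and fluctuation relations: Insights from the Galerkin-truncated Burgers equation}, arXiv:2408.17310.
\bibitem{grs} G. Gallavotti, L. Rondoni, and E. Segre, Physica D \textbf{187}, 338 (2004).
\bibitem{g21} G. Gallavotti, J. Stat. Phys. \textbf{185}, 21 (2021); arXiv:2102.10125.
\bibitem{aumaitre} S. Auma\^{\i}tre, S. Fauve, S. McNamara, and P. Poggi, Eur. Phys. J. B \textbf{19}, 449 (2001).
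\bibitem{acm} A. Alexakis, S. Chibbaro, and G. Michel, \emph{Fluctuation relations at large scales in three-dimensional hydrodynamic turbulence}, arXiv:2311.14440.
\bibitem{loglat} \emph{Numerical investigations around the Gallavotti--Cohen fluctuation theorem on log-lattices}, arXiv:2508.17943.
\bibitem{df} C. R. Doering and C. Foias, J. Fluid Mech. \textbf{467}, 289 (2002).
\bibitem{bdj} W. Bryc, A. Dembo, and T. Jiang, Ann. Probab. \textbf{34}, 1 (2006).
\bibitem{lw} D.-Z. Liu and Z.-D. Wang, J. Theor. Probab. \textbf{24}, 988 (2011); arXiv:0904.2958.
\bibitem{bg} S. G. Bobkov and F. G\"otze, Bernoulli \textbf{16}, 1385 (2010); arXiv:1011.6165.
\bibitem{yau} H.-T. Yau, Lett. Math. Phys. \textbf{22}, 63 (1991).
\bibitem{ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon} (American Mathematical Society, Providence, 2001).
\bibitem{dv} M. D. Donsker and S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA \textbf{72}, 780 (1975).
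\bibitem{dz} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, New York, 1998).
\end{thebibliography}

\end{document}
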